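\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,mathrsfs,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\cc{\mathbb{C}} \def\rr{\mathbb{R}} \def\zz{\mathbb{Z}} \def\qq{\mathbb{Q}}
\def\HH{\mathbb{H}} \def\cinf{C^{\infty}} \def\i{\mathrm{i}}
\def\Ac{\mathscr{A}} \def\Ec{\mathscr{E}} \def\Ic{\mathscr{I}}
\def\Qc{\mathscr{Q}} \def\Mc{\mathscr{M}} \def\Pc{\mathscr{P}}
\def\CL{\mathrm{CL}} \def\CS{\mathrm{CS}} \def\Sm{\mathrm{L}^{-\infty}}
\def\Td{\mathrm{Td}} \def\ch{\mathrm{ch}} \def\Ch{\mathrm{Ch}}
\def\Tr{\mathrm{Tr}} \def\tr{\mathrm{tr}} \def\Ind{\mathrm{Ind}}
\def\End{\mathrm{End}} \def\Tot{\mathrm{Tot}}
\def\Om{\Omega} \def\om{\omega} \def\la{\lambda} \def\Si{\Sigma}
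\def\Sit{\widetilde{\Sigma}} \def\nat{\natural}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}\medskip}

\begin{document}

\begin{center}
{\bf PSEUDODIFFERENTIAL EXTENSION, FIXED POINTS\\ AND TODD CLASS}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a discrete group $G$ act smoothly on a closed manifold. The operator trace determines a cyclic one-cocycle over the crossed product of the formal symbols by $G$, with one component for each conjugacy class. The component of the unit is the Radul cocycle, which Perrot and Perrot--Rodsphon identified with the Todd class. We compute the component of every element of finite order, with no assumption on the group or on the action. It is the Atiyah--Segal--Singer class of the fixed manifold, taken in the equivariant cohomology of the centralizer. We also prove that the component of a real-analytic diffeomorphism of infinite order of a connected manifold vanishes. This gives the Fredholm index of elliptic operators with shifts for every group of such analytic diffeomorphisms and, in combination with a recent preprint on the $\ell^1$-Bass conjecture, for every smooth action.
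\end{abstract}

\section{Introduction}

Let $M$ be a closed manifold of dimension $n\geq 1$, orientable or not, and let $G$ be a discrete group acting on $M$ by diffeomorphisms. Write $\CL^m(M)$ for the classical pseudodifferential operators of integer order $\leq m$, $\Sm(M)$ for the smoothing operators, and $\CS^0(M)=\CL^0(M)/\Sm(M)$. Conjugation by the shifts $T_hf=f\circ h^{-1}$ preserves these spaces, whence an extension of algebraic crossed products
\begin{equation}\label{ext}
0\to \Sm(M)\rtimes G\to \CL^0(M)\rtimes G\to \CS^0(M)\rtimes G\to 0\ .
\end{equation}
An element of the middle algebra is a finite sum $\sum P_hU_h$, and acts on $L^2(M)$ as the \emph{operator with shifts} $\sum P_hT_h$. On the ideal, the operator trace is the sum, over the conjugacy classes $[g]$ of $G$, of the traces
\[
\Tr_g\Big(\sum_h K_hU_h\Big)=\sum_{h\in[g]}\Tr(K_hT_h)\ .
\]
The excision map of (\ref{ext}) sends $\Tr_g$ to the class $[c_g]\in HP^1(\CS^0(M)\rtimes G)$ of the cyclic one-cocycle
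\begin{equation}\label{cg}
c_g(a_0,a_1)=\Tr'_g\big([P_0,P_1]\big)\ ,
\end{equation}
where $P_j$ lifts $a_j$ and $\Tr'_g$ is any linear extension of $\Tr_g$. For $g=1$, zeta-function regularization turns (\ref{cg}) into the Radul cocycle. Perrot \cite{P1} proved that, when $G$ is trivial, $[c_1]$ is the Poincar\'e dual of the Todd class on the cosphere bundle $S^*M$. Perrot and Rodsphon \cite{PR} extended this to $[c_1]$ for an arbitrary group, and Perrot \cite{P3} to Lie groupoids, again at the units. The Fredholm index, however, involves all the classes $[c_g]$. For $g\neq 1$, and under a non-degeneracy condition on the fixed points, Perrot \cite{P2} expresses them as residues of complete symbols. The purpose of this paper is to compute them in terms of characteristic classes.

Let $Z$ be the centralizer of $g$, and write $Y_Z=EZ\times_ZY$ for a $Z$-space $Y$. If $g$ has finite order, its fixed set $M^g$ is a submanifold. The bundle $TM^g$ and the normal bundle $\nu$ are $Z$-equivariant, and we set
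\begin{equation}\label{todd}
\Td_g=\frac{\Td(T_{\cc}M^g)}{\sum_j(-1)^j\,\ch_g(\Lambda^j\nu_{\cc})}\ \in H^{\mathrm{ev}}\big((M^g)_Z,\cc\big)\ .
\end{equation}
Here $\ch_g(E)=\sum_\zeta\zeta\,\ch(E_\zeta)$, where $E_\zeta$ is the eigenbundle of $g$ for the eigenvalue $\zeta$. By Bott's vanishing theorem \cite{Bo}, $\Td_g$ has finitely many non-zero components. The $[g]$-part of the cyclic cohomology of the leading symbols is described by an isomorphism \cite{BN}, recalled in section \ref{sloc},
\[
\Phi_g:\ \bigoplus_{p\geq0}H^{2p}\big((S^*M^g)_Z,\cc\big)\longrightarrow HP^1(\cinf(S^*M)\rtimes G)_{[g]}\ .
\]
Let $\la$ be the leading symbol map and $\pi:S^*M^g\to M^g$ the projection. Our main result combines Theorems \ref{tfin} and \ref{tinf}.

\begin{theorem}\label{tmain}
Let a discrete group $G$ act smoothly on a closed manifold $M$, and let $g\in G$.
\begin{itemize}
\item[(i)] If $g$ has finite order, then
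\[
[c_g]=\la^*\Phi_g(\pi^*\Td_g)\ .
\]
\item[(ii)] If $M$ is connected and $g$ acts by a real-analytic diffeomorphism of infinite order, then $[c_g]=0$. In fact $HP^\bullet(\cinf(S^*M)\rtimes G)_{[g]}=0$.
\end{itemize}
\end{theorem}
For trivial $G$, part (i) is the main theorem of \cite{P1}. For $g=1$ it is, up to normalization, the theorem of \cite{PR} for classical operators on a closed manifold. We prove (i) more generally with the trace twisted by any even cohomology class of $Z$. In (ii) the fixed set of $g$ may be singular, and the other elements of $G$ need only be smooth. For a group of analytic diffeomorphisms of a connected manifold, every class $[c_g]$ is thus determined.

The proof of (i) does not follow the algebraic JLO method of \cite{P1,PR}. We show that the classes in question are detected by flat bundles with fibre $M$ and structure group $Z$, and we evaluate them there by the equivariant index theorem for families. Testing against families is an idea of Lusztig \cite{Lu}, used for group actions by Connes \cite{Co}. Unlike \cite{P1}, we therefore take the Atiyah--Singer theorem as an input.

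The proof of (ii) starts from the fact, due to Burghelea, Nistor and Crainic \cite{Bu,N90,Cr}, that the periodicity operator acts on the $[g]$-part as the Euler class of the extension $Z\to Z/\langle g\rangle$. This class need not be nilpotent in group cohomology. We show that it always becomes nilpotent on the fixed set. The argument combines the jets of $g$, Bott's vanishing argument, and an automorphism of the field $\cc$. The use of determinants of eigenspaces is modelled on the case of linear groups \cite{Ec}, and the use of a bundle of metrics comes from \cite{Co}.

Call a square matrix $P$ over $\CL^0(M)\rtimes G$ \emph{elliptic} if its leading symbol $u$ is invertible over $\cinf(S^*M)\rtimes G$. For $g$ of finite order, the $[g]$-part of the Chern character of $u$ is an even homology class $\Ch_g(u)$ of $(S^*M^g)_Z$. Recall that $G$ satisfies the \emph{$\ell^1$-Bass conjecture} if $\sum_{h\in[g]}\tr\,p(h)=0$ for every idempotent matrix $p$ over $\ell^1(G)$ and every $g$ of infinite order.

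\begin{corollary}[Index theorem]\label{cind}
Assume either that
\begin{itemize}
\item[(a)] $M$ is connected and $G$ is any group of real-analytic diffeomorphisms of $M$, or that
\item[(b)] $G$ satisfies the $\ell^1$-Bass conjecture, the action being any smooth action.
\end{itemize}
Then an elliptic operator with shifts $P$, with leading symbol $u$, has Fredholm index
\[
\Ind(P)=-\sum_{[g]\ \mathrm{of\ finite\ order}}\big\langle\pi^*\Td_g\,,\,\Ch_g(u)\big\rangle\ ,
\]
and only finitely many terms of the sum are non-zero.
\end{corollary}
Hypothesis (b) holds for amenable groups \cite{BCM}. According to the recent preprint \cite{OA} it holds for all groups, so that the formula applies to every smooth action. Nothing else in this paper depends on that preprint. Our index is $\dim\ker-\dim\mathrm{coker}$, which accounts for a sign difference with \cite{P1}.

Cohomological formulas for this index were known for isometric actions under growth conditions on the group \cite{NSS}, and for non-isometric actions of $\zz$ \cite{SSt}. The closest result we know is that of Abbas and Savin \cite{AbS}, who compute the fixed point contributions when $G$ is the product of $\zz$ with a finite group. For groups of quantized canonical transformations, Savin and Schrohe \cite{SSc} reduce localized indices to algebraic indices of complete symbols. We do not treat such transformations, nor the hypoelliptic calculus of \cite{PR}. We also leave open the class $[c_g]$ of a non-analytic diffeomorphism of infinite order: under (b) we only show that it pairs trivially with elliptic symbols.

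The paper is arranged as follows. Section \ref{scp} sets up the excision map, and section \ref{sloc} localizes it at an element of finite order. Section \ref{sflat} produces cyclic cycles from flat bundles. The two parts of Theorem \ref{tmain} are proved in sections \ref{stodd} and \ref{seul}, and the corollary in section \ref{sind}. Homology and cohomology have complex coefficients unless stated otherwise.

\section{Crossed products}\label{scp}

Only finitely many terms of a symbol will matter, so we set
\[
\Ec=\CL^0(M)\ ,\quad \Ic=\CL^{-n-1}(M)\ ,\quad \Qc=\Ec/\Ic\ ,\quad \Ac=\cinf(X)\ ,\quad X=S^*M\ .
\]
Here $X$ is the space of rays in $T^*M$. These are Fr\'echet algebras on which $G$ acts by continuous automorphisms, and the surjections $\Ec\to\Qc$ and $\la:\Qc\to\Ac$ have continuous linear sections. The operators of $\Ic$ are of trace class, so $\Tr_g$ is a trace on $\Ic\rtimes G$. Choose $\Tr'_g$ supported on $[g]$ and extending this trace. Then $c_g$ is defined over the quotient $\Qc\rtimes G$ of $\CS^0(M)\rtimes G$, and it suffices to prove Theorem \ref{tmain} there.

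For a unital Fr\'echet algebra $D$, let $D^\nat$ be the cyclic module with $D^\nat_k=D^{\hat\otimes(k+1)}$ (completed projective tensor product). If $G$ acts on $D$, the degree $k$ part of $(D\rtimes G)^\nat$ is the direct sum of copies of $D^{\hat\otimes(k+1)}$ indexed by $(h_0,\ldots,h_k)\in G^{k+1}$. This cyclic module splits according to the conjugacy class of $h_0\cdots h_k$, and a subscript $[g]$ denotes a summand.

We identify a cyclic module with its normalized mixed complex $(L,b,B)$, as in \cite{Lo}. The group $HP_\bullet(L)$ is the homology of $\prod_kL_k$ for $b+B$, and $HP^\bullet(L)$ is the cohomology of $\bigoplus_kL_k^*$, where $L_k^*$ is the algebraic dual. Thus $HP^\bullet$ is the direct limit of the duals of the groups $HC_k$ under the periodicity operator $S$. A \emph{quasi-isomorphism} is a morphism inducing an isomorphism in $b$-homology, hence in all these theories. Cochains restrict to algebraic tensor products, so our identities also hold in algebraic cyclic cohomology.

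\begin{lemma}\label{lgood}
The map $\la$ induces isomorphisms between the periodic cyclic homologies, and between the periodic cyclic cohomologies, of $(\Qc\rtimes G)^\nat_{[g]}$ and $(\Ac\rtimes G)^\nat_{[g]}$.
\end{lemma}
{\it Proof:} This is Goodwillie's theorem \cite{Go}; we check that its proof survives completion. Give weight $w$ to the symbols of order $\leq-w$, and filter $(\Qc\rtimes G)^\nat_{[g]}$ by the total weight, $F^0\supset F^1\supset\cdots$. The filtration of $\Qc$ splits continuously. Hence $F^1=\ker\la$, and $F^w/F^{w+1}$ is a summand of weight $w$ in the cyclic module of the associated graded algebra. The derivation counting the weight acts on it as $w$. By the Cartan homotopy formula \cite[4.1]{Lo}, whose operators are continuous, $S$ vanishes on $HC_\bullet(F^w/F^{w+1})$ for $w\geq1$. So the image of $S^j:HC_{k+2j}(F^1)\to HC_k(F^1)$ comes from $HC_k(F^{j+1})$, which is zero for $j\geq n(k+1)$. The periodic theories of $F^1$ therefore vanish. \cqfd

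The kernel of $(\Ec\rtimes G)^\nat\to(\Qc\rtimes G)^\nat$ is topologically spanned by tensors with a factor in $\Ic\rtimes G$. It has a morphism of cyclic modules to $(\cc G)^\nat$,
\begin{equation}\label{trace}
P_0U_{h_0}\otimes\cdots\otimes P_kU_{h_k}\ \mapsto\ \Tr(P_0T_{h_0}\cdots P_kT_{h_k})\ U_{h_0}\otimes\cdots\otimes U_{h_k}\ .
\end{equation}
Composing the connecting homomorphism with (\ref{trace}) gives the excision map
\[
\partial:HP_1(\Qc\rtimes G)_{[g]}\to HP_0(\cc G)_{[g]}
\]
and its transpose $\partial^*$ in cohomology. Let $\tr_g$ be the trace on $\cc G$ which sums the coefficients over $[g]$. Since $c_g=b\,\Tr'_g$, we have $[c_g]=\partial^*[\tr_g]$.

\section{Localization at fixed points}\label{sloc}

In sections \ref{sloc} to \ref{stodd} the element $g$ has finite order, and $C=\langle g\rangle$. The present section recalls the computation of \cite{N90,BN} (see also \cite{Po}), in a form which keeps track of $\partial$.

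A \emph{$g$-cyclic module} is a simplicial $Z$-module $E$ with equivariant operators $t$ satisfying the relations of a cyclic module, except that $t^{k+1}=g^{-1}$ in degree $k$. Its coinvariants $E_C$ form a cyclic module with an action of $Z$. A $G$-algebra $D$ gives an example $D^\nat_g$, which is $D^\nat$ with the last face and the cyclic operator replaced by
\begin{align*}
d_k(a_0\otimes\cdots\otimes a_k)&=g^{-1}(a_k)a_0\otimes a_1\otimes\cdots\otimes a_{k-1}\ ,\\
t(a_0\otimes\cdots\otimes a_k)&=g^{-1}(a_k)\otimes a_0\otimes\cdots\otimes a_{k-1}\ .
\end{align*}
We put $L(D)=(D^\nat_g)_C$ and $L'=\ker(L(\Ec)\to L(\Qc))$. There is a $Z$-invariant morphism of cyclic modules
\[
\Tr^g:L'\to\cc^\nat\ ,\qquad P_0\otimes\cdots\otimes P_k\mapsto\Tr(P_0\cdots P_kT_g)\ .
\]
For a mixed complex $L$ with an action of $Z$, let $\HH L=R\otimes_ZL$, where $R$ is the bar resolution of the trivial module. It is a mixed complex, the differential of $R$ being added to $b$.

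\begin{lemma}\label{lred}
The mixed complexes $(D\rtimes G)^\nat_{[g]}$ and $\HH L(D)$ are connected by quasi-isomorphisms natural in $D$. Under this identification, $\partial$ is the connecting map of
\[
0\to\HH L'\to\HH L(\Ec)\to\HH L(\Qc)\to0
\]
followed by $\HH\Tr^g$.
\end{lemma}
{\it Proof:} Make $\cc[G^{\bullet+1}]$ a $g$-cyclic module: $Z$ acts by left translation, the faces omit a coordinate, and $t(x_0,\ldots,x_k)=(g^{-1}x_k,x_0,\ldots,x_{k-1})$. For a $g$-cyclic module $E$ put $\Mc(E)=(\cc[G^{\bullet+1}]\otimes E)_C$, and consider the augmentations
\begin{equation}\label{zig}
\Mc(E)/Z\ \longleftarrow\ \HH\Mc(E)\ \longrightarrow\ \HH(E_C)\ ,
\end{equation}
where $/Z$ denotes coinvariants. Since $C$ is finite and central in $Z$, the terms of $\Mc(E)$ are projective $\cc Z$-modules, so the left arrow is a quasi-isomorphism. So is the right arrow, because the simplicial set $G^{\bullet+1}$ is contractible and taking $C$-coinvariants is exact. The three functors in (\ref{zig}) are exact in $E$.

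With $x_{-1}=g^{-1}x_k$, the formula
\begin{equation}\label{theta}
(x_0,\ldots,x_k)\otimes a_0\otimes\cdots\otimes a_k\ \mapsto\ U_{x_{-1}}^{-1}a_0U_{x_0}\otimes\cdots\otimes U_{x_{k-1}}^{-1}a_kU_{x_k}
\end{equation}
defines a morphism of cyclic modules $\Mc(D^\nat_g)/Z\to(D\rtimes G)^\nat_{[g]}$. It is bijective, because a tuple $(h_0,\ldots,h_k)$ with product in $[g]$ can be written $h_j=x_{j-1}^{-1}x_j$, uniquely up to left translation by $Z$. Finally $x_kx_{-1}^{-1}=g$, so (\ref{theta}) transforms (\ref{trace}) into $\Tr^g$. \cqfd

Let $Y$ be a closed manifold, and view $\Om(Y)$ as a mixed complex with $b=0$ and $B=d$. Then
\[
\mu_Y(f_0\otimes\cdots\otimes f_k)=\frac{1}{k!}\,f_0\,df_1\cdots df_k
\]
is a morphism $\cinf(Y)^\nat\to\Om(Y)$. We write $\bar\mu_Y$ for its normalized version, in which forms of degree $q$ are multiplied by $(2\pi\i)^{\lfloor-q/2\rfloor}$.

Suppose that $Z$ acts on an oriented $m$-manifold $O$, preserving the orientation. Compactly supported forms and smooth singular chains both map, by equivariant quasi-isomorphisms, to compactly supported currents. Placing $q$-forms in degree $-q$, we obtain
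\begin{equation}\label{pd}
H_j\big(R\otimes_Z\Om_c^{-\bullet}(O)\big)\cong H_{j+m}(O_Z)\ .
\end{equation}
The signs depend only on the degree. We fix them so that for trivial $Z$ this is the duality $\langle\om,\alpha\rangle=\int_O\om\wedge\alpha$. By construction, (\ref{pd}) commutes with direct images under equivariant submersions with even-dimensional fibres. On forms, these direct images are integrations along the fibres.

Take $O=Y$ closed. The periodic complex of $\HH\Om(Y)$ is the product over $j$ of the terms of $R\otimes_Z\Om^{-\bullet}(Y)$. Multiplying (\ref{pd}) by $(2\pi\i)^{\lfloor j/2\rfloor}$ gives an isomorphism
\[
\Psi:HP_\bullet(\HH\Om(Y))\to\prod_pH_p(Y_Z)\ .
\]
Dually, $HP^\bullet(\HH\Om(Y))\cong\bigoplus_pH^p(Y_Z)$. Components of $Y$ of different dimensions are treated separately.

Now let $Y=X^g$. A covector whose ray is fixed by $g$ is itself fixed, since $g$ has finite order, and restriction identifies $Y$ with $S^*M^g$. We orient $Y$ as the boundary of the ball bundle, using the form $\prod_jdp_j\wedge dx^j$ on $T^*M^g$. This orientation is $Z$-invariant, and all components of $Y$ have odd dimension. The twisted Hochschild--Kostant--Rosenberg theorem \cite[\S5]{BN} states that restriction to $Y$ followed by $\mu_Y$ is a quasi-isomorphism $L(\Ac)\to\Om(Y)$. Together with Lemma \ref{lred} and $\Psi$, it gives
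\begin{equation}\label{hom}
HP_1(\Ac\rtimes G)_{[g]}\cong\prod_pH_{2p}(Y_Z)\ .
\end{equation}

\begin{definition}
We denote by $\Phi_g:\bigoplus_pH^{2p}(Y_Z)\to HP^1(\Ac\rtimes G)_{[g]}$ the isomorphism dual to (\ref{hom}). The same construction for the algebra $\cc$, with $Y$ a point, gives $\Phi_g:\bigoplus_pH^{2p}(BZ)\to HP^0(\cc G)_{[g]}$, and $\Phi_g(1)=[\tr_g]$.
\end{definition}

\begin{example}\label{ezero}\textup{Let $\om\in H^0(Y_Z)$ be an invariant locally constant function, transported to each $X^h$, $h\in[g]$, by conjugation. By (\ref{theta}), $\Phi_g(\om)$ is represented by the cochains
\[
(a_0,\ldots,a_{2r-1})\mapsto\frac{1}{(2\pi\i)^r(2r-1)!}\sum_{h\in[g]}\int_{X^h}\om\,(a_0\,da_1\cdots da_{2r-1})_h\ .
\]
The product is taken in $\Om(X)\rtimes G$, and $(\ )_h$ is the coefficient of $U_h$. For trivial $G$, the map $\Phi_1$ is Poincar\'e duality followed by Connes' map from currents to cyclic cocycles, with the normalization of \cite{P1}.}
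\end{example}

\section{Flat bundles}\label{sflat}

Let $\Si$ be a closed oriented manifold of \emph{even} dimension $2s$, and $\Sit\to\Si$ a principal $Z$-covering. For a $Z$-space $Y$ we write $Y_\Si=\Sit\times_ZY$, and $f:Y_\Si\to Y_Z$ for the classifying map.

Let $L$ be a cyclic Fr\'echet space with an action of $Z$. Denote by $J_{p,q}(L)$ the space of germs of smooth equivariant maps to $L_q$, defined on invariant neighbourhoods of the diagonal of $\Sit^{p+1}$. Equivalently, these are the germs, along the diagonal of $\Si^{p+1}$, of sections of the flat bundle with fibre $L_q$. This space is cyclic in $q$. It is also cyclic in $p$, by the same formulas as $\cinf(\Si)^\nat$. Let $L_\Si$ be the diagonal cyclic module, $(L_\Si)_k=J_{k,k}(L)$. We construct a map
\[
\kappa:HP_\bullet(L_\Si)\to HP_\bullet(\HH L)
\]
in three steps.

First, the cyclic Eilenberg--Zilber theorem \cite[4.3.8]{Lo} provides a natural chain map $sh+sh'$ from the periodic complex of $\Tot\,J(L)$ to that of $L_\Si$, which is an isomorphism in homology. Here $sh$ is the shuffle map. The cyclic shuffle map $sh'$ sends $(a_0,\ldots,a_p)\otimes(a'_0,\ldots,a'_q)$ to a signed sum of tensors, each consisting of $1$ followed by a permutation of all the $a_j$ and $a'_j$. These maps are built from the cyclic structure operators, so they apply to any bicyclic module.

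Second, $\mu_\Si$ applied in the variable $p$ maps $\Tot\,J(L)$ to the mixed complex $\Om(\Si,L)$ of forms with values in the flat bundle. On the latter, the flat differential $d_\Si$ is added to $B$.

Third, we use the morphisms
\begin{equation}\label{push}
\Om(\Si,L)\ \longleftarrow\ \HH\Om_c(\Sit,L)\ \xrightarrow{\ \int_{\Sit}\ }\ \HH L\ .
\end{equation}
The left arrow sums over $Z$, and the right one lowers the degree by $2s$. A partition of unity on $\Si$ exhibits each $\Om^p_c(\Sit,L_q)$ as a direct summand of an induced module, with coinvariants $\Om^p(\Si,L_q)$. So the left arrow is a quasi-isomorphism, and $\kappa$ is defined.

All these functors of $L$ preserve short exact sequences having continuous linear splittings in each degree. The splittings need not be equivariant, since local lifts can be glued over $\Si$. All the arrows are natural chain maps of even degree. Hence \emph{$\kappa$ is natural and commutes with connecting homomorphisms}.

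Let $Y$ be a closed oriented manifold on which $Z$ acts preserving the orientation. Put $L=\cinf(Y)^\nat$ and $W=Y_\Si$. An element of $(L_\Si)_k$ defines a germ of function along the diagonal of $W^{k+1}$, so $\mu_W$ is defined on $L_\Si$.

\begin{lemma}\label{lkappa}
For $x\in HP_\bullet(L_\Si)$ and $\om\in H^{2p}(Y_Z)$ one has
\[
\big\langle\om,\Psi\mu_Y\kappa(x)\big\rangle=(2\pi\i)^s\int_Wf^*\om\wedge\bar\mu_W(x)\ .
\]
\end{lemma}
{\it Proof:} Represent $x$ by $(sh+sh')y$, where $y$ is a cycle in $\Tot\,J(L)$. Then $\alpha=(\mu_\Si\otimes\mu_Y)y$ is a closed form in $\Om(\Si,\Om(Y))=\Om(W)$. In bidegree $(p,q)$ we have
\[
\mu_W\circ sh=\mu_\Si\otimes\mu_Y\ ,\qquad \mu_W\circ sh'=\gamma_{p,q}\,d_\Si d_Y\circ(\mu_\Si\otimes\mu_Y)
\]
for some constants $\gamma_{p,q}$. Indeed these identities are local and may be checked on decomposable tensors. There each of the $\binom{p+q}{p}$ shuffles contributes the same form, and each term of $sh'$ contributes a fixed multiple of $da_0\cdots da_p\,da'_0\cdots da'_q$. Now $d_\Si d_Y\alpha=d_\Si d\alpha=0$. As $d_\Si d_Y$ is bihomogeneous, it kills each bihomogeneous component of $\alpha$. Hence $\mu_W(x)=[\alpha]$.

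By naturality, $\mu_Y\kappa(x)$ is the image of $[\alpha]$ under (\ref{push}) for the mixed complex $\Om(Y)$. These two arrows are the direct images under $W\leftarrow\Sit\times Y\to Y$. Under (\ref{pd}), the image of $[\alpha]$ is therefore $f_*$ of the Poincar\'e dual of $[\alpha]$. A form of degree $q$ lands in degree $j=2s-q$, and $\lfloor j/2\rfloor=s+\lfloor-q/2\rfloor$ gives the constant. \cqfd

\section{Equivariant Todd class}\label{stodd}

We keep $\Si$ as above, and take $Y=X^g$ and $W=Y_\Si$. Since $g$ is central in $Z$, the group $C$ acts on the fibres of $M_\Si\to\Si$. It also acts on the vertical cosphere bundle $X_\Si$, where its fixed set is $W$.

Let $V$ be a finite-dimensional representation of $C$, and $u:X_\Si\to GL(V)$ a smooth equivariant map. It is the leading symbol of an invariant elliptic family, with index $\Ind(u)\in K_C(\Si)$. Consider the closed form on $W$
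\[
\ch_g(u)=\sum_{k\geq0}\frac{k!}{(2\pi\i)^{k+1}(2k+1)!}\ \tr\big(g_V(u^{-1}du)^{2k+1}\big)\ .
\]
We use two classical facts. The first is the equivariant index theorem for families (\cite{AS}; see \cite[\S1]{LM}), which with our orientation reads
\begin{equation}\label{fam}
\ch_g(\Ind(u))=-\int_{W/\Si}\ch_g(u)\wedge f^*\pi^*\Td_g\quad\mbox{in }H^{\mathrm{ev}}(\Si)\ .
\end{equation}
The sign is that of the unilateral shift on the circle, which has index $-1$. The second is that the classes $\ch_g(u)$ span $H^{\mathrm{odd}}(W)$. Indeed the maps $u$ represent all of $K^1_C(X_\Si)$, and by the localization theorem \cite{Se} the map $\ch_g:K^1_C(X_\Si)\otimes\cc\to H^{\mathrm{odd}}(W)$ is onto.

Let $\rho:L(\Qc)\to\cinf(Y)^\nat$ be the leading symbol restricted to $Y$. Let
\[
\partial_\Si:HP_1(L(\Qc)_\Si)\to HP_0((\cc^\nat)_\Si)
\]
be the connecting map of $0\to L'_\Si\to L(\Ec)_\Si\to L(\Qc)_\Si\to0$ followed by $\Tr^g$. By Lemma \ref{lred} and section \ref{sflat},
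\begin{equation}\label{comm}
\partial\circ\kappa=\kappa\circ\partial_\Si\ .
\end{equation}

\begin{proposition}\label{pfam}
For every $u$ as above there is a class $x\in HP_1(L(\Qc)_\Si)$ such that
\[
\bar\mu_W(\rho x)=\ch_g(u)\ ,\qquad\bar\mu_\Si(\partial_\Si x)=-\ch_g(\Ind(u))\ .
\]
\end{proposition}
{\it Proof:} For $D=\Ic,\Ec,\Qc,\Ac$, let $D_V$ be the algebra of $C$-invariant elements in $\cinf(\Sit,D)^Z\otimes\End V$, where $C$ acts on the values in $D$ and by conjugation on $\End V$. For $D=\Ec,\Qc,\Ac$ define $t_V:(D_V)^\nat\to L(D)_\Si$ as follows. It sends $(a_0\otimes v_0)\otimes\cdots\otimes(a_k\otimes v_k)$ to the germ of
\[
(z_0,\ldots,z_k)\mapsto\tr(v_0\cdots v_kg_V)\ a_0(z_0)\otimes\cdots\otimes a_k(z_k)\ .
\]
The $C$-invariance of the last factor shows that $t_V$ commutes with $d_k$ and $t$. So $t_V$ is a morphism of cyclic modules, natural in $D$.

The kernel of $\Qc_V\to\Ac_V$ is nilpotent, so $u\in\Ac_V$ lifts to an invertible element $\tilde u\in\Qc_V$. Its Chern character is the cycle
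\begin{equation}\label{chu}
\ch(\tilde u)=\sum_{k\geq0}(-1)^kk!\,(\tilde u^{-1}\otimes\tilde u)^{\otimes(k+1)}\ .
\end{equation}
Put $x=t_V\ch(\tilde u)$. The first identity follows from $du^{-1}du=-(u^{-1}du)^2$.

For the second, we use that the Chern character intertwines the index map and the connecting map of any algebra extension \cite{N97}. For $0\to\Ic_V\to\Ec_V\to\Qc_V\to0$, the connecting map thus sends $\ch(\tilde u)$ to $-\ch(\Ind\,\tilde u)$. The sign is read in degree zero, where $b(P'\otimes P)=(1-PP')-(1-P'P)$ for lifts $P,P'$ of $\tilde u,\tilde u^{-1}$.

The ideal $\Ic_V$ is dense, and stable under holomorphic functional calculus, in the $C^*$-algebra of invariant continuous families of compact operators. Hence $\Ind\,\tilde u=[p_0]-[p_1]$, where the $p_j$ are smooth invariant families of idempotents of finite rank whose ranges represent $\Ind(u)$. The composite $\mu_\Si\Tr^gt_V$ is
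\[
P_0\otimes\cdots\otimes P_k\mapsto\frac1{k!}\,\Tr\big(P_0\,d_\Si P_1\cdots d_\Si P_k\,(T_g\otimes g_V)\big)\ .
\]
Apply it to $\ch(p)=p+\sum_{k\geq1}(-1)^k\frac{(2k)!}{k!}(p-\frac12)\otimes p^{\otimes2k}$ and normalize. The result is
\[
\Tr\Big((T_g\otimes g_V)\,p\,\exp\Big(\frac{\i}{2\pi}(d_\Si p)^2\Big)\Big)\ ,
\]
the Chern--Weil form of $\ch_g(\mathrm{Im}\,p)$ for the connection $p\,d_\Si\,p$. \cqfd

\begin{theorem}\label{tfin}
Let $g$ have finite order. For every $\tau\in H^{2p}(BZ)$,
\[
\partial^*\Phi_g(\tau)=\la^*\Phi_g(\tau\cup\pi^*\Td_g)\ .
\]
In particular $[c_g]=\la^*\Phi_g(\pi^*\Td_g)$.
\end{theorem}
{\it Proof:} Both $\Phi_g$ and $\la^*$ are isomorphisms (Lemma \ref{lgood}). Hence $\partial^*\Phi_g(\tau)=\la^*\Phi_g(\om)$ for a unique $\om\in\bigoplus_pH^{2p}(Y_Z)$. Take $\Si$, $u$ and $x$ as in Proposition \ref{pfam}, and evaluate both sides on $\kappa(x)$. Lemma \ref{lkappa} gives
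\[
\langle\la^*\Phi_g(\om),\kappa x\rangle=(2\pi\i)^s\int_Wf^*\om\wedge\ch_g(u)\ .
\]
On the other side, (\ref{comm}), Lemma \ref{lkappa} for a point, and (\ref{fam}) give
\begin{align*}
\langle\partial^*\Phi_g(\tau),\kappa x\rangle&=-(2\pi\i)^s\int_\Si f^*\tau\wedge\ch_g(\Ind(u))\\
&=(2\pi\i)^s\int_Wf^*(\tau\cup\pi^*\Td_g)\wedge\ch_g(u)\ .
\end{align*}
The classes $\ch_g(u)$ span $H^{\mathrm{odd}}(W)$, and the components of $W$ are closed, oriented and of odd dimension. By Poincar\'e duality, the class $\eta=\om-\tau\cup\pi^*\Td_g$ satisfies $f^*\eta=0$ on $W$. This holds for every $\Si$ and every covering $\Sit$.

By Thom's theorem, $H_{2s}(Y_Z)$ is spanned by the fundamental classes of maps $\phi:\Si\to Y_Z$, with $\Si$ closed and oriented of dimension $2s$. Let $\Sit$ be the covering classified by $\Si\to Y_Z\to BZ$. Then $W$ is the pullback of the bundle $Y_Z\to BZ$, so $\phi$ factors through $f:W\to Y_Z$. Thus $\phi^*\eta=0$ for all $\phi$, and $\eta=0$. \cqfd

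\section{Nilpotence of the Euler class}\label{seul}

Now let $g$ have infinite order. Put $N=Z/\langle g\rangle$, and let $e\in H^2(BN,\zz)$ be the class of the central extension $\zz\to Z\to N$. We use the same letter for its pullbacks. Crainic's theorem on hyperbolic components \cite[3.41 and \S4]{Cr}, applied to the groupoid $X\rtimes G$, states the following:
\begin{quote}
\it $HC_\bullet(\cinf(X)\rtimes G)_{[g]}$ is a module over the ring $H^\bullet((X^g)_N)$, and $S$ acts on it as multiplication by $e$.
\end{quote}
It makes no assumption on the fixed set $X^g$. Since $X^g$ maps equivariantly to $M^g$, our task is to show that $e$ is nilpotent on $(M^g)_N$.

\begin{definition}
An $N$-space $F$ has \emph{height} $\leq a$ if $e^a=0$ in the \v Cech cohomology of $F_\Si=\Sit\times_NF$, for every compact smooth manifold $\Si$, possibly with boundary, and every principal $N$-covering $\Sit\to\Si$.
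\end{definition}

\begin{lemma}\label{lline}
Let $N$ act smoothly on a manifold $Y$ of dimension $\leq m$. Suppose that $Y$ carries a smooth $Z$-equivariant complex line bundle $\ell$ on which $g$ acts by a constant $\exp(2\pi\i\theta)$, with $\theta\in\cc\setminus\qq$. Then $Y$ has height $\leq2m+1$.
\end{lemma}
{\it Proof:} Choose a finite good cover $(O_j)$ of $\Si$, and lift the transition functions of $\Sit$ to elements $z_{jk}\in Z$. Then $z_{jk}z_{kl}=g^{m_{jkl}}z_{jl}$, and the integer cocycle $(m_{jkl})$ represents $\pm e$. A partition of unity provides real functions $\phi_{jk}$ and one-forms $\alpha_j$ with
\[
\phi_{jk}+\phi_{kl}-\phi_{jl}=m_{jkl}\ ,\qquad d\phi_{jk}=\alpha_j-\alpha_k\ .
\]
The forms $d\alpha_j$ glue to a two-form $\beta$ on $\Si$ representing $\pm e$. The maps $\exp(-2\pi\i\theta\phi_{jk})\,z_{jk}$ satisfy the cocycle condition. They therefore glue the bundles $O_j\times\ell$ into a line bundle $\ell'$ over $Y_\Si$.

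Fix a connection $\nabla$ on $\ell$, and equip $O_j\times\ell$ with $\nabla_j=d_\Si+\nabla+2\pi\i\theta\alpha_j$. In the $k$-th trivialization, $\nabla_j-\nabla_k=z_{jk}^{-1}\nabla z_{jk}-\nabla$ is a one-form pulled back from $Y$. Glue the $\nabla_j$ by a partition of unity on $\Si$. The curvature of the resulting connection equals $2\pi\i\theta\beta$ modulo the ideal locally generated by the one-forms of $Y$. As in Bott's theorem, the $(m+1)$-th power of this ideal is zero. Hence
\[
\big(c_1(\ell')+\theta[\beta]\big)^{m+1}=0\quad\mbox{in }H^\bullet(Y_\Si,\cc)\ .
\]
The automorphisms of the field $\cc$ act on this ring through the coefficients, and they fix the integral classes $c_1(\ell')$ and $[\beta]$. As $\theta\notin\qq$, one of them moves $\theta$ to some $\theta'\neq\theta$. So $(c_1(\ell')+\theta'[\beta])^{m+1}=0$ as well. The difference $(\theta-\theta')[\beta]$ of these two commuting nilpotent classes has vanishing $(2m+1)$-th power. \cqfd

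\begin{lemma}\label{lvect}
Let $N$ act smoothly on a manifold $Y$ of dimension $\leq n$, and let $V$ be a smooth $Z$-equivariant complex vector bundle of rank $r$ over $Y$. Suppose that the automorphism $\gamma$ of $V$ induced by $g$ has constant characteristic polynomial, and has infinite order on every fibre. Then $Y$ has height $\leq2(n+r^2)+1$.
\end{lemma}
{\it Proof:} The spectral projections of $\gamma$ are fixed polynomials in $\gamma$. So the generalized eigenspaces form smooth $Z$-equivariant subbundles. If some eigenvalue is not a root of unity, apply Lemma \ref{lline} to the determinant line of the corresponding subbundle.

Otherwise $\gamma=\gamma_0\exp\xi$, where $\gamma_0$ has finite order and $\xi$ is nilpotent and nowhere zero. Both are polynomials in $\gamma$, so they commute with $Z$. Let $\Pc\to Y$ be the bundle of $\gamma_0$-invariant Hermitian metrics on the fibres of $V$. Its fibres are convex, of dimension $\leq r^2$. The flow $\exp(t\xi)$ acts on $\Pc$ and commutes with $Z$, and $g$ acts as its time-one map.

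This flow is proper. Indeed, suppose that $h_j\in\Pc_{y_j}$ and $\exp(t_j\xi)h_j$ both converge. Then the unipotent matrices $\exp(t_j\xi_{y_j})$ are bounded, and so are their logarithms $t_j\xi_{y_j}$. As $\xi$ is nowhere zero, the $t_j$ are bounded. A proper action of $\rr$ is free, so $\Pc\to Y'=\Pc/\rr$ is a principal $\rr$-bundle over a manifold on which $N$ acts.

On the line bundle over $Y'$ associated with the character $t\mapsto2^t$, the element $g$ acts by $2^{\pm1}$. By Lemma \ref{lline}, $Y'$ has height $\leq2(n+r^2)+1$. Finally $\Pc\to Y$ and $\Pc\to Y'$ are homotopy equivalences, hence so is the equivariant map $Y'\to Y$. Thus $Y'_\Si\to Y_\Si$ is an isomorphism in cohomology, and $Y$ satisfies the same bound. \cqfd

From now on $M$ is connected and real-analytic, and $g$ acts by an analytic diffeomorphism of infinite order. The fixed set $F=M^g$ is a compact analytic subset. Define a $Z$-invariant map
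\[
\chi:F\to\rr^n\ ,\qquad\chi(x)=\big(\tr\,(dg_x)^j\big)_{1\leq j\leq n}\ .
\]
It determines the characteristic polynomial of $dg_x$, and it is locally the restriction of an analytic map.

\begin{lemma}\label{ljet}
There is an integer $k$ such that the $k$-jet of $g$ has infinite order at every point of $F$.
\end{lemma}
{\it Proof:} Let $F'\subset F$ be the set of points where the $2$-jet of $g$ has finite order. We first show that $\chi(F')$ is finite. Let $x(t)$ be a smooth curve in $F$ with $x(0)\in F'$, and let $A(t)$ be the Jacobian matrix of $g$ at $x(t)$ in a chart. Choose $l\geq1$ such that $g^l$ has the $2$-jet of the identity at $x(0)$. Since $A(t)^l$ is the Jacobian matrix of $g^l$ at $x(t)$, we have $(A^l)'(0)=0$. Hence, at $t=0$,
\[
0=\tr\big(A^{j-l}(A^l)'\big)=l\,\tr(A^{j-1}A')=\frac lj\,(\tr A^j)'\ .
\]
By the uniformization theorem \cite[Theorem 0.1]{BM}, $F$ is the image of an analytic map $\varphi$ defined on a compact analytic manifold. We have just shown that $d(\chi\circ\varphi)$ vanishes on $\varphi^{-1}(F')$. An analytic function on a compact manifold has finitely many critical values, so $\chi(F')$ is finite.

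Consequently there is an $m\geq1$ with $(dg_x)^m=1$ for all $x\in F'$. Consider the closed subsets of $F$ on which $g^m$ has the $k$-jet of the identity. They decrease with $k$. Their intersection is empty, because $g^m$ is analytic and non-trivial and $M$ is connected. By compactness one of them is empty, say for some $k\geq2$.

Suppose that the $k$-jet of $g$ had finite order at $x$. Then $x\in F'$, so the $k$-jet of $g^m$ at $x$ has finite order and is tangent to the identity. Jets tangent to the identity form a torsion-free group, so this jet is trivial, contrary to the choice of $k$. \cqfd

\begin{theorem}\label{tinf}
Let $G$ act smoothly on a closed connected analytic manifold $M$, and let $g\in G$ act by an analytic diffeomorphism of infinite order. Then $e$ is nilpotent in $H^\bullet((M^g)_N)$. Consequently the $[g]$-parts of the periodic cyclic homology and cohomology of $\Ac\rtimes G$ and of $\Qc\rtimes G$ vanish, and $[c_g]=0$.
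\end{theorem}
{\it Proof:} We use two elementary properties of \v Cech cohomology. A class which vanishes on a closed subset of a compact metric space vanishes on a neighbourhood of that subset. Also, if $e^{a_j}$ vanishes on the $j$-th member of a finite open cover, then $e^{\sum a_j}=0$.

Take $k$ as in Lemma \ref{ljet}, and let $V$ be the $G$-equivariant bundle of $k$-jets of complex functions on $M$. Let $r$ be its rank and put $a=2(n+r^2)+1$. At every $x\in F$, the element $g$ acts on $V_x$ with infinite order. Its eigenvalues are monomials in those of $dg_x^{-1}$, so its characteristic polynomial depends only on $\chi(x)$.

Fix $v\in\rr^n$, and put $F_0=\chi^{-1}(v)$, a compact analytic set. Inductively, let $Y_j$ be the set of points near which $F_j$ is an analytic submanifold of dimension $\dim F_j$, and put $F_{j+1}=F_j\setminus Y_j$. By \cite[\S7]{BM}, $F_{j+1}$ is a compact subanalytic set of smaller dimension than $F_j$. Hence $F_{n+1}=\emptyset$. By Tamm's theorem (\cite{Ta}, \cite[\S7]{BM}), a subanalytic set is an analytic submanifold near any point where it is a $\cinf$ submanifold. So the smooth action of $Z$ preserves every $Y_j$ and every $F_j$.

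By Lemma \ref{lvect}, each $Y_j$ has height $\leq a$. Now $(F_j)_\Si$ is the union of the open subset $(Y_j)_\Si$ and the closed subset $(F_{j+1})_\Si$. The two properties above and descending induction on $j$ show that $F_0$ has height $\leq a'=(n+1)a$. This bound does not depend on $v$.

Next fix $\Si$ and $\Sit$. The map $\chi$ induces a continuous map from the compact space $F_\Si$ to $\rr^n$, and $e^{a'}$ vanishes on each of its fibres. So every point of $\rr^n$ has an open neighbourhood over which $e^{a'}$ vanishes. Since $\rr^n$ has covering dimension $n$, this cover has an open refinement consisting of $n+1$ families of pairwise disjoint sets. Thus $F_\Si$ is covered by $n+1$ open sets on each of which $e^{a'}=0$. Hence $F$ has height $\leq(n+1)a'$.

The set $F$ is triangulable, so \v Cech and singular cohomology agree on $F_\Si$. Every homology class of $F_N$ is supported over a finite subcomplex of $BN$, and a finite complex is homotopy equivalent to a compact manifold with boundary. Therefore $e^{(n+1)a'}$ pairs trivially with the homology of $F_N$, and is zero. By Crainic's theorem $S$ is nilpotent on $HC_\bullet(\Ac\rtimes G)_{[g]}$. The remaining assertions follow from this and Lemma \ref{lgood}. \cqfd

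\section{Index theorem}\label{sind}

Let $P$ be an elliptic matrix over $\Ec\rtimes G$, with leading symbol $u$. For $g$ of finite order, $\Ch_g(u)$ is by definition the image under (\ref{hom}) of the $[g]$-part of the Chern character (\ref{chu}) of $u$, the matrix trace being understood.

\medskip\noindent{\it Proof of Corollary \ref{cind}:} The kernel of $\Qc\rtimes G\to\Ac\rtimes G$ is nilpotent, so the image $\tilde u$ of $P$ over $\Qc\rtimes G$ is invertible. Let $P'$ lift $\tilde u^{-1}$. Then $1-P'P$ and $1-PP'$ are of trace class. So $P$ is Fredholm on $L^2$, and
\begin{align*}
\Ind(P)&=\Tr(1-P'P)-\Tr(1-PP')\\
&=-\sum_{[g]}(c_g\otimes\tr)(\tilde u^{-1},\tilde u)=-\sum_{[g]}\big\langle[c_g],\ch(\tilde u)\big\rangle\ .
\end{align*}
The sum is finite because $P$ and $P'$ involve finitely many group elements. For $g$ of finite order, Theorem \ref{tfin} identifies the pairing with $\langle\pi^*\Td_g,\Ch_g(u)\rangle$. It remains to see that the other terms vanish. Under hypothesis (a), this is Theorem \ref{tinf}.

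Assume (b). The term of $[g]$ is the value of $\Tr_g$ on the index class of $\tilde u$ in $K_0(\Ic\rtimes G)$. Let $\mathscr{L}^1$ be the algebra of trace-class operators on $L^2(M)$. The map $KU_h\mapsto KT_h\,\delta_h$ is a homomorphism from $\Ic\rtimes G$ to the Banach convolution algebra $\ell^1(G,\mathscr{L}^1)$. Under it, $\Tr_g$ is the pullback of the continuous trace $\phi\mapsto\sum_{h\in[g]}\Tr\,\phi(h)$. The matrix algebras over $\ell^1(G)$ form an increasing sequence of closed subalgebras of $\ell^1(G,\mathscr{L}^1)$ with dense union. Hence its $K_0$-group is generated by idempotent matrices over $\ell^1(G)$. By (b), the trace vanishes on these when $g$ has infinite order. \cqfd

\begin{example}\textup{Under the hypotheses of the corollary, suppose that $G$ preserves a flat connection on $TM$. This is the case for every group of affine transformations of a torus, although such a group generally preserves no metric. For $g$ of finite order, the eigenbundles of $dg$ over $M^g$ are parallel, so they define flat bundles over $(M^g)_Z$. Their Chern classes vanish, and $\Td_g=\det(1-dg|_\nu)^{-1}$. By Example \ref{ezero},
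\[
\Ind(P)=-\sum_h\sum_F\frac{(r-1)!}{(2\pi\i)^r(2r-1)!\,\det(1-dh|_\nu)}\int_{S^*F}\tr\big((u^{-1}du)^{2r-1}\big)_h\ .
\]
Here $h$ runs over the elements of finite order of $G$, and $F$ runs over the components of $M^h$ of dimension $r\geq1$.}
\end{example}

\begin{thebibliography}{99}

\bibitem{AbS} H. H. Abbas, A. Yu. Savin, Index of elliptic operators associated with discrete groups and fixed points, {\it Math. Notes} {\bf 116} (2024).

\bibitem{AS} M. F. Atiyah, I. M. Singer, The index of elliptic operators III and IV, {\it Ann. of Math.} {\bf 87} (1968) and {\bf 93} (1971).

\bibitem{BCM} A. J. Berrick, I. Chatterji, G. Mislin, From acyclic groups to the Bass conjecture for amenable groups, {\it Math. Ann.} {\bf 329} (2004).

\bibitem{BM} E. Bierstone, P. Milman, Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES} {\bf 67} (1988).

\bibitem{Bo} R. Bott, On a topological obstruction to integrability, {\it Proc. Sympos. Pure Math.} {\bf 16} (1970).

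\bibitem{BN} J.-L. Brylinski, V. Nistor, Cyclic cohomology of \'etale groupoids, {\it K-Theory} {\bf 8} (1994).

\bibitem{Bu} D. Burghelea, The cyclic homology of the group rings, {\it Comment. Math. Helv.} {\bf 60} (1985).

\bibitem{Co} A. Connes, Cyclic cohomology and the transverse fundamental class of a foliation, in {\it Geometric methods in operator algebras}, Pitman Res. Notes Math. {\bf 123} (1986).

\bibitem{Cr} M. Crainic, Cyclic cohomology of \'etale groupoids: the general case, {\it K-Theory} {\bf 17} (1999). Numbering as in arXiv:funct-an/9712001.

\bibitem{Ec} B. Eckmann, Cyclic homology of groups and the Bass conjecture, {\it Comment. Math. Helv.} {\bf 61} (1986).

\bibitem{Go} T. Goodwillie, Cyclic homology, derivations, and the free loopspace, {\it Topology} {\bf 24} (1985).

\bibitem{LM} K. Liu, X. Ma, On family rigidity theorems I, {\it Duke Math. J.} {\bf 102} (2000).

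\bibitem{Lo} J.-L. Loday, {\it Cyclic homology}, 2nd ed., Springer (1998).

\bibitem{Lu} G. Lusztig, Novikov's higher signature and families of elliptic operators, {\it J. Differential Geom.} {\bf 7} (1972).

\bibitem{NSS} V. E. Nazaikinskii, A. Yu. Savin, B. Yu. Sternin, {\it Elliptic theory and noncommutative geometry}, Birkh\"auser (2008).

\bibitem{N90} V. Nistor, Group cohomology and the cyclic cohomology of crossed products, {\it Invent. Math.} {\bf 99} (1990).

\bibitem{N97} V. Nistor, Higher index theorems and the boundary map in cyclic cohomology, {\it Doc. Math.} {\bf 2} (1997).

\bibitem{OA} OpenAI, The $\ell^1$-Bass conjecture for discrete groups, preprint (October 2026), github.com/openai/math.

\bibitem{P1} D. Perrot, Pseudodifferential extension and Todd class, arXiv:1112.1850.

\bibitem{P2} D. Perrot, Local index theory for certain Fourier integral operators on Lie groupoids, arXiv:1401.0225.

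\bibitem{P3} D. Perrot, Index theory for improper actions: localization at units, arXiv:1612.04090.

\bibitem{PR} D. Perrot, R. Rodsphon, An equivariant index theorem for hypoelliptic operators, arXiv:1412.5042.

\bibitem{Po} R. Ponge, Cyclic homology and group actions, arXiv:1706.08992.

\bibitem{SSc} A. Savin, E. Schrohe, Analytic and algebraic indices of elliptic operators associated with discrete groups of quantized canonical transformations, arXiv:1812.11550.

\bibitem{SSt} A. Savin, B. Sternin, Index of elliptic operators for a diffeomorphism, arXiv:1106.4195.

\bibitem{Se} G. Segal, Equivariant $K$-theory, {\it Publ. Math. IH\'ES} {\bf 34} (1968).

\bibitem{Ta} M. Tamm, Subanalytic sets in the calculus of variation, {\it Acta Math.} {\bf 146} (1981).

\end{thebibliography}

\end{document}
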